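\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}

\title[Whiskered tori at infinity]{Whiskered tori at infinity in the $N$-body problem, for all masses and without Diophantine conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of the $N$-body problem may break up into bounded clusters which move away from each other. We prove that the limit motion of the centers of the clusters and the limit motions inside them can be prescribed independently. The first can be any expansive solution. The others can be chosen in a class of invariant tori which contains all maximal tori with rationally independent frequencies, the Kepler ellipses and the collinear relative equilibria. For each choice we obtain a smooth manifold of solutions. The masses, the dimension and the number of clusters are arbitrary. This extends theorems of Baldom\'a, Fontich and Mart\'{\i}n, which deal with one planar Diophantine torus and one or two escaping bodies.

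The result follows from a general theorem on tori under forces of size $t^{-2}$. In that setting we find the optimal arithmetic condition for the existence of asymptotic phases, and we also treat resonant tori. Some restriction on the limit motion is necessary: three bodies cannot tend to the figure eight while a fourth one escapes parabolically in a generic direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chazy~\cite{Cha22} listed the ways in which a solution of the three body problem can behave as $t\to\infty$. For more bodies, Marchal and Saari~\cite{MS76} showed that, apart from superhyperbolic motions, the system splits into subsystems which separate linearly in time and have size $O(t^{2/3})$. The simplest such evolutions consist of bounded clusters whose mutual distances grow like $t$ or like $t^{2/3}$. It is natural to ask which of them actually occur.

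When every cluster is a single body the motion is called \emph{expansive}, and much is known. Expansive solutions have been obtained by variational methods~\cite{MV20,PT24} and with prescribed asymptotics~\cite{Wu26a,Wu26b}. Wang and Yu~\cite{WY26} proved that their parabolic subsystems have a limit shape.

Less is known when the clusters have internal dynamics. For three bodies, the parabolic-elliptic motions form stable manifolds of degenerate invariant sets at infinity~\cite{McG73,Rob84}. Baldom\'a, Fontich and Mart\'{\i}n~\cite{BFM20} extended this picture to the planar $(n+1)$-body problem. They proved that every analytic, maximal, Diophantine torus of the $n$-body problem has a \emph{whisker}: a manifold of solutions in which $n$ bodies tend to the torus while the last one escapes with zero limit velocity. In~\cite{BFM24} they allowed two escaping bodies of small mass, tending to the equilateral configuration or to one of the collinear ones. That paper leaves open the remaining collinear case, arbitrary masses, and more than two escaping bodies. To our knowledge these are the strongest results on the question.

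Here we construct whiskers for all masses, in any dimension, for any number of clusters and along every expansive motion of their centers (Theorem~\ref{thm:main}). The central configurations involved may be degenerate. The tori may be Liouville, and need not be maximal or analytic. No condition relates the frequencies of different clusters. In particular we obtain the following statement, which does not rely on KAM theory.

\begin{claim}[after Theorem~\ref{thm:main}]\label{claim}
Take any $N$ positive masses in $\R^d$, $d\ge2$, and split them in any way into $K\ge2$ clusters. Let $X^0$ be any expansive solution of the $K$-body problem whose masses are those of the clusters. Then the $N$-body problem has a solution in which the centers of the clusters are $X^0(t)+o(1)$ and the distances inside each cluster converge to positive limits.
\end{claim}

One might hope that every periodic or quasiperiodic motion could be prescribed inside the clusters. This is false. In Theorem~\ref{thm:eight} we show that, if three bodies tend to the figure eight orbit while a fourth one escapes parabolically, then the direction of escape lies in one of two planes.

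For Lagrangian tori and one escaping body we can also allow resonances. Corollary~\ref{cor:res} gives a solution tending to the torus unless its frequency vector is resonant and, at the same time, has doubly exponentially small nonzero divisors. Even that case is covered if the escaping mass is small, or if the resonance disappears after reduction by planar rotations. We do not know what happens in the remaining case.

The proofs rest on a general statement. The tidal force on a cluster has size $t^{-2}$, so we study an invariant torus under a perturbation of that size. For perturbations which decay fast enough, it is known that asymptotic tori exist with no arithmetic condition; see Canadell and de la Llave~\cite{CL15}, Scarcella~\cite{Sca24}, and Scarcella and Trujillo~\cite{ST26}. The rate $t^{-2}$ is critical, because it changes the actions by $1/t$ and the angles by $\log t$.

We proceed in two steps. First we average, in the manner of Bogoliubov~\cite{BM61}, without solving a small divisors equation. This lowers the change in the actions to $o(1/t)$. In the time $\log t$ the torus then becomes normally hyperbolic, and the Lyapunov--Perron method gives a $C^\infty$ whisker. Arithmetic matters only for finer properties. In the analytic case, the whisker is analytic and its orbits have asymptotic phases when $\log\log|k\cdot\omega|^{-1}=o(|k|)$ along the small divisors. In the general setting this condition is optimal for the existence of phases. We do not study the regularity of the whisker at infinity itself, which is obtained in~\cite{BFM20} in the Diophantine case.

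Section~\ref{sec:statements} contains the general statements, and Section~\ref{sec:nbody} applies them to the $N$-body problem. They are proved in Sections~\ref{sec:proofs} and~\ref{sec:proofsres}.

\section{Statement of the general results}\label{sec:statements}

\subsection{Notation}

\begin{itemize}
\item $\TT^\ell=(\R/2\pi\Z)^\ell$. A vector $\omega\in\R^\ell$ is \emph{non-resonant} if $k\cdot\omega\neq0$ for all $k\in\Z^\ell\setminus\{0\}$.
\item Products carry the maximum norm. Eigenvalues are counted with multiplicity, and $0$ counts as imaginary.
\item Functions of space and time are $C^\infty$ in space, with derivatives continuous in all the variables. For them, a bound $O(\rho(t))$ or $o(\rho(t))$ is meant to hold uniformly in space, for each spatial derivative. In the \emph{analytic case} the functions extend holomorphically, with the same bounds, to a complex neighborhood independent of $t$.
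\item Given $\omega$, a set $\mathcal S\subset\Z^\ell\times\R$ satisfies \emph{condition} (A) if, for every $\eps>0$,
\begin{equation}\tag{A}
|k\cdot\omega-\Omega|\ge\exp\big(-e^{\eps|k|}\big)\quad\text{for all but finitely many }(k,\Omega)\in\mathcal S .
\end{equation}
We say that $\omega$ satisfies (A) if the set $\{(k,0):k\cdot\omega\ne0\}$ does. Such a vector may be resonant.
\end{itemize}

\subsection{Results in the non-resonant case}

For $\theta\in\TT^\ell$, $y$ in a small ball, $|\eta|\le2$ and $t\ge t_*$, consider
\begin{equation}\label{sys}
\begin{aligned}
\dot\theta&=\omega+f(\theta,y)+O(t^{-2}),\\
\dot y&=Ly+g(\theta,y)+t^{-2}P(\theta,y,t)+O(t^{-2-\alpha}),\\
t\dot\eta&=B\eta+o(1).
\end{aligned}
\end{equation}
The remainders may depend on all the variables, and any of $\theta,y,\eta$ may be absent. We assume that
\begin{enumerate}
\item[(i)] $f=O(|y|)$, $g=O(|y|^2)$ and $0<\alpha\le1$,
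\item[(ii)] $P$ and $t\,\partial_tP$ are $O(1)$,
\item[(iii)] the imaginary eigenvalues of the constant matrix $L$ are semisimple,
\item[(iv)] the constant matrix $B$ has no imaginary eigenvalues.
\end{enumerate}
Write $p(\theta,t)=P(\theta,0,t)=\sum_kp_k(t)e^{ik\cdot\theta}$. For each imaginary eigenvalue $i\Omega$ of $L$, let $\Pi_\Omega$ be its spectral projection, and set
\[
\mathcal S=\{(k,\Omega):\Pi_\Omega p_k\not\equiv0\}.
\]
The non-resonance condition is
\begin{equation}\tag{NR}
k\cdot\omega\ne\Omega\qquad\text{for all }(k,\Omega)\in\mathcal S.
\end{equation}
A solution is called \emph{asymptotic} if it exists for all large $t$, $y=o(1/t)$ and $\eta\to0$. Let $\nu$ be the total number of eigenvalues of $L$ and $B$ with negative real part.

\begin{theorem}[Existence of the whisker]\label{thm:smooth}
Assume \textup{(i)--(iv)} and \textup{(NR)}. For every large $T$ there is a $C^\infty$ submanifold $W_T$, diffeomorphic to $\TT^\ell\times\R^\nu$, with the following properties.
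\begin{enumerate}
\item A solution which lies in $W_T$ at time $T$ is asymptotic.
\item Every asymptotic solution lies in $W_T$ at time $T$, for all large $T$.
\item Under the linearized flow, the tangent vectors to $W_T$ satisfy $|\Delta\theta|+t|\Delta y|+|\Delta\eta|=O(t^\kappa)$ for every $\kappa>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Analyticity and asymptotic phase]\label{thm:analytic}
Assume in addition that the system is analytic and that $\mathcal S$ satisfies \textup{(A)}. Then every asymptotic solution has a phase $\varphi=\lim_{t\to\infty}(\theta(t)-\omega t)$. For large $T$, the manifold $W_T$ is real analytic and $\varphi:W_T\to\TT^\ell$ is a surjective analytic submersion.
\end{theorem}

Condition (A) cannot be weakened, even for Hamiltonian systems.

\begin{proposition}[Optimality]\label{prop:sharp}
Let $\omega$ be non-resonant and violate \textup{(A)}. After a permutation of the coordinates, there is a real analytic $Q:\TT^\ell\to\R$ such that the Hamiltonian
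\[
H=(1+y_1)\,\omega\cdot y+t^{-2}Q(\theta)
\]
has no solution with $y\to0$ and $\theta-\omega t\to0$.
\end{proposition}

\subsection{Results in the resonant case}

For a function $h$ on $\TT^\ell$, let $\overline h$ be the sum of its Fourier modes with $k\cdot\omega=0$. For a symmetric matrix $A(\theta)$, let $\|\nabla A\|$ be the supremum of $|\nabla_\theta(A(\theta)J\cdot J)|$ over $\theta\in\TT^\ell$ and $|J|=1$.

\begin{theorem}[Resonant Lagrangian tori]\label{thm:res}
Assume \textup{(i)--(iv)}, with $y\in\R^\ell$, $L=0$ and $p=-\nabla Q(\theta)$. Suppose that $(\omega+f,g)$ is the vector field of a Hamiltonian $\omega\cdot y+\frac12A(\theta)y\cdot y+O(|y|^3)$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $2\,\|\nabla\overline A\|\,\sup|\nabla\overline Q|<1$;
\item[(b)] the system is analytic and $\omega$ satisfies \textup{(A)}.
\end{enumerate}
Then \eqref{sys} has a solution with $y=O(1/t)$ and $\eta\to0$.
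\end{theorem}

\section{Invariant manifolds of infinity in the $N$-body problem}\label{sec:nbody}

Let $\Gamma(x)=-x/|x|^3$. The equations of motion are
\[
\ddot x_i=\sum_{i'\ne i}m_{i'}\Gamma(x_i-x_{i'}),\qquad x_i\in\R^d,\quad d\ge2,\quad \sum_i m_ix_i=0.
\]
Fix a partition of the bodies into clusters $C_1,\dots,C_K$, with $K\ge2$. Let $M_j$ and $X_j$ be the mass and the center of mass of $C_j$, and let $q_i=x_i-X_j$ for $i\in C_j$. Then $z_j=(q_i,\dot q_i)_{i\in C_j}$ belongs to the collision-free phase space of the $|C_j|$-body problem, whose Hamiltonian we call $H_j$. We write $\varpi$ for the symplectic form and $V_F$ for the Hamiltonian vector field of $F$.

\subsection{The motion inside a cluster}

Consider an isolated cluster of $n$ bodies. To each symmetric $d\times d$ matrix $E$ we associate the tidal potential
\[
Q_E=-\frac12\sum_im_i\,Eq_i\cdot q_i .
\]

\begin{definition}
A $C^\infty$ invariant torus $\T$ of the $n$-body problem is \emph{admissible} if the following conditions hold.
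\begin{enumerate}
\item[(T1)] In some coordinates $(\theta,y)$ around $\T=\{y=0\}$ the equations are $\dot\theta=\omega+O(|y|)$, $\dot y=Ly+O(|y|^2)$, where $\omega$ is non-resonant and $L$ satisfies (iii).
\item[(T2)] For each $E$ there is a first integral $F_E$, defined near $\T$, such that the $y$-component $p(\theta)$ of $V_{Q_E-F_E}$ on $\T$ satisfies (NR).
\end{enumerate}
It is \emph{of type} (A) if, moreover, the coordinates and the $F_E$ are analytic, and (A) holds for the set of all $(k,\Omega)$ such that $i\Omega$ is an eigenvalue of $L$ and $k\cdot\omega\ne\Omega$.
\end{definition}

By choosing $F_E$ on a basis, we may assume that it is linear in $E$. For $n=1$ the phase space is a point, which we regard as an admissible torus of type (A).

Let $\T$ be an $\ell$-dimensional invariant torus with a non-resonant linear flow. Suppose that, for some $r\ge0$,
\begin{equation}\label{integrals}
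F_1,\dots,F_{2r}\text{ are first integrals near $\T$ with }\det(\{F_a,F_b\})\ne0\text{ on }\T.
\end{equation}
We call $\T$ \emph{maximal} if this holds with $\ell+r=d(n-1)$. Denoting by $G_{ab}$ the components of the angular momentum, the main examples are the following.
\begin{itemize}
\item For $d=2$, the tori of dimension $2(n-1)$, with $r=0$.
\item For $d=3$, the tori of dimension $3n-4$ with nonzero angular momentum, such as those of~\cite{CP11}. Take $G_{13},G_{23}$, with the third axis along the angular momentum.
\item For $n=2$, the Kepler ellipses. If the ellipse lies in the plane of the first two axes, take the components $R_1,R_2$ of the Runge--Lenz vector and the pairs $G_{1a},G_{2a}$, $a\ge3$. The Poisson matrix is block diagonal, and the bracket of each pair is a nonzero multiple of $G_{12}$.
\end{itemize}

\begin{proposition}\label{prop:adm}
The following tori are admissible.
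\begin{enumerate}
\item Every maximal torus. It is of type \textup{(A)} if it is analytic, the $F_a$ are analytic and $\omega$ satisfies \textup{(A)}.
\item Every torus satisfying \textup{(T1)} and \eqref{integrals} for which exactly $\ell+2r$ eigenvalues of $L$ lie in $\{ik\cdot\omega:k\in\Z^\ell\}$.
\item For any masses, every collinear central configuration rotating uniformly in a plane of $\R^d$. This periodic orbit is of type \textup{(A)}.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, if $r=0$ one can take $F_E=0$.
\end{proposition}

Item (2) covers reducible lower dimensional tori, elliptic or partially hyperbolic, whose only normal resonances are the unavoidable ones.

\begin{proof}
Let $\mathcal I$ be the space of smooth fields of complex covectors along $\T$ which vanish on its tangent spaces and are invariant under the linearized flow. Under (T1), a comparison of Fourier coefficients shows that $\mathcal I$ is spanned by the fields $e^{-ik\cdot\theta}\xi_k\,dy$ with $\xi_kL=i(k\cdot\omega)\xi_k$. Hence $\dim\mathcal I$ is the number of eigenvalues counted in (2), and the condition in (T2) reads
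\begin{equation}\label{mean}
\int_{\TT^\ell}\xi(V_{Q_E-F_E})\,d\theta=0\qquad\text{for all }\xi\in\mathcal I.
\end{equation}

Consider (1) and (2). First integrals are constant on $\T$, because its orbits are dense. By Herman's well known argument $\T$ is isotropic: the restriction of $\varpi$ is invariant, hence constant, and exact, hence zero. So the $\ell+2r$ fields $\varpi(\partial_{\theta_i},\cdot)$ and $dF_a$ belong to $\mathcal I$. Evaluating a linear relation among them on the vectors $V_{F_b}$, we see that they are independent at every point.

In case (1) their number is the codimension of $\T$. Taking coordinates $y$ with these differentials along $\T$, we get (T1) with $L=0$. In both cases, therefore, these fields form a basis of $\mathcal I$. For $\xi=\varpi(\partial_{\theta_i},\cdot)$ the integrand in \eqref{mean} is $\pm\partial_{\theta_i}(Q_E-F_E)$, so the integral vanishes. For $\xi=dF_a$ and $F_E=\sum_b c_bF_b$, \eqref{mean} is a linear system for the $c_b$ with invertible matrix. This proves (1) and (2).

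For (3), let $c\in\R^n$ be the collinear configuration, and define
\[
(\mathcal Au)_i=\sum_{i'\ne i}m_{i'}\frac{u_i-u_{i'}}{|c_i-c_{i'}|^3}\qquad\text{on }\Big\{u\in\R^n:\sum_i m_iu_i=0\Big\}.
\]
This operator is symmetric for the mass scalar product. After scaling, $\mathcal Ac=c$ and the orbit is $q_i=c_i\rho(t)$, where $\rho$ is a circular solution of $\ddot\rho=\Gamma(\rho)$ of radius $1$. By a lemma of Conley (see~\cite{Pac87}), for all masses the other $n-2$ eigenvalues of $\mathcal A$ are larger than $1$.

The variational equation splits into blocks $\ddot\xi=\mu D\Gamma(\rho)\xi$, $\xi\in\R^d$, one for each eigenvalue $\mu$ of $\mathcal A$. In the rotating frame a block becomes
\[
\ddot\xi_1-2\dot\xi_2=(1+2\mu)\xi_1,\qquad \ddot\xi_2+2\dot\xi_1=(1-\mu)\xi_2,\qquad\ddot\xi_a=-\mu\xi_a\quad(a\ge3).
\]
The planar part has characteristic polynomial $\lambda^4+(2-\mu)\lambda^2+(1+2\mu)(1-\mu)$. For $\mu>1$ the constant term is negative, so the roots are simple and the block is semisimple. The block $\mu=1$ is the variational equation of the Kepler problem, to which (1) applies. This gives (T1).

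On the orbit the tidal acceleration is $c_iE\rho$, which lies in the Kepler block. So it suffices to check that, for a circular Kepler orbit, the field $V_{F_E}$ found above is an infinitesimal rotation, since rotations are also symmetries of the $n$-body problem. The functions $\{R_a,Q_E\}$ are odd under $(\rho,\dot\rho)\mapsto-(\rho,\dot\rho)$, so they have zero mean on the circle. As the Poisson matrix is block diagonal, $F_E$ involves only the angular momentum. This gives (T2). Condition (A) is automatic for $\ell=1$.
\end{proof}

\subsection{The motion of the centers}

Write the $K$-body problem with masses $M_j$ as $\ddot X=\mathcal F(X)$, on the space $\sum M_jX_j=0$. A solution is \emph{expansive} if all its mutual distances tend to infinity. The next lemma is essentially known (compare~\cite{Wu26b}). We deduce it from two results.
\begin{itemize}
\item An expansive solution satisfies $X=at+O(t^{2/3})$ for some $a$~\cite{MS76}.
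\item Suppose that the distances inside a group of bodies are comparable to $t^{2/3}$, and that the distances to the other bodies are at least $ct$. Then the configuration of the group, centered and normalized, converges~\cite{WY26}.
\end{itemize}

\begin{lemma}\label{lem:exp}
Every expansive solution satisfies $X=at+bt^{2/3}+o(t^{2/3})$ and $\dot X=a+O(t^{-1/3})$, where the pairs $(a_j,b_j)$ are distinct and
\begin{equation}\label{cc}
\sum_jM_ja_j=0,\qquad \sum_{j'\ne j,\ a_{j'}=a_j}M_{j'}\Gamma(b_j-b_{j'})=-\frac29\,b_j .
\end{equation}
\end{lemma}

\begin{proof}
Consider the group of all bodies with a given value of $a_j$. Its center of mass has acceleration $O(t^{-2})$, so it equals $a_jt+O(\log t)$. If the group has at least two bodies, let $Z=O(t^{2/3})$ be its centered configuration and $U>0$ its potential. In the mass metric, $\ddot Z=\nabla U(Z)+O(t^{-2})$.

The velocities are bounded, by conservation of energy. Hence $h=\frac12|\dot Z|^2-U(Z)$ equals $h_\infty+O(1/t)$. The second derivative of $|Z|^2$ tends to $4h_\infty$, so $h_\infty=0$. Put $Z=t^{2/3}Y(\tau)$ with $\tau=\log t$. Then $Y$ is bounded and
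\[
Y''+\tfrac13Y'=\tfrac29Y+\nabla U(Y)+O(e^{-2\tau/3}),\qquad U(Y)=\tfrac12|Y'+\tfrac23Y|^2+o(1).
\]
The function $\mathcal E=\frac12|Y'|^2-\frac19|Y|^2-U(Y)$ satisfies
\[
\mathcal E'\le-\tfrac16|Y'|^2+O(e^{-4\tau/3}),\qquad \mathcal E=-\tfrac13(|Y|^2)'-\tfrac13|Y|^2+o(1).
\]
If $Y'\notin L^2$, then $\mathcal E\to-\infty$ and $(|Y|^2)'\to\infty$, which is impossible. So $Y'\in L^2$.

Since $|\nabla U|\le CU^2$, the oscillation of $1/U(Y)$ on $[\tau,\tau+1]$ tends to $0$. For large $\tau$ this interval contains a point where $|Y'|\le1$, and there $U(Y)\le C$. Thus $U(Y)$ is bounded, and the distances in the group are comparable to $t^{2/3}$. It follows that $Y'$ and $Y''$ are bounded, that $Y'\to0$, and that every limit point of $Y$ solves $\nabla U(Y)=-\frac29Y$. A ray contains at most one such point, and $Y/|Y|$ converges by~\cite{WY26}. Hence $Y$ converges. Finally, $\ddot X=O(t^{-4/3})$ gives the estimate for $\dot X$.
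\end{proof}

By the lemma, the limit $\mathcal H=\lim t^2D\mathcal F(X(t))$ exists. We call the $2d(K-1)$ roots of $\det(\lambda(\lambda-1)\Id-\mathcal H)=0$ the \emph{exponents} of the solution.

\subsection{The whiskers}

\begin{theorem}\label{thm:main}
Let the masses, the dimension $d\ge2$ and the partition be arbitrary. Let $X^0$ be any expansive solution of the $K$-body problem, and let $\T_j$ be any admissible torus of $H_j$, with data $\ell_j,\omega_j,L_j$. Fix $\sigma\in(-\frac23,\frac23)$ which is not the real part of an exponent of $X^0$. Put $\ell=\sum\ell_j$, and let $\nu$ be the number of exponents with real part less than $\sigma$ plus the number of eigenvalues of the $L_j$ with negative real part.

Then, for every large $T$, the phase space of the $N$-body problem contains a $C^\infty$ submanifold $W_T$, diffeomorphic to $\TT^\ell\times\R^\nu$, such that the solutions starting in $W_T$ at time $T$ exist for all $t\ge T$ and satisfy
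\begin{equation}\label{asym}
X-X^0=o(t^\sigma),\qquad\dot X-\dot X^0=o(t^{\sigma-1}),\qquad\dist(z_j,\T_j)=O(1/t).
\end{equation}
Moreover:
\begin{enumerate}
\item If $\sigma<\frac12$, then $W_T$ is isotropic.
\item If all the $F_E$ vanish, then \eqref{asym} holds with $o(1/t)$ in place of $O(1/t)$. Conversely, every solution with these stronger estimates lies in $W_T$ at time $T$, for all large $T$.
\item If each $\T_j$ is of type \textup{(A)}, then $W_T$ is real analytic. Each $z_j(t)$ is asymptotic to an orbit $\theta_j=\varphi_j+\omega_jt$ of $\T_j$, and $(\varphi_1,\dots,\varphi_K):W_T\to\TT^\ell$ is a surjective analytic submersion.
\end{enumerate}
Reversing time gives the corresponding unstable manifolds.
\end{theorem}

\begin{remark}
In the setting of~\cite{BFM20}, $d=K=2$, the torus is maximal, one cluster is a single body and $X^0$ is parabolic. The exponents are $-\frac13,\frac13,\frac23,\frac43$. With $\sigma=0$ we obtain whiskers of dimension $2(n-1)+1$, as in that paper, for every non-resonant frequency. The case $K=3$ includes the configurations of~\cite{BFM24} and the collinear one left open there, for all masses.
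\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Introduce $\eta=(\eta_1,\eta_2)$ by
\[
X=X^0+t^\sigma\eta_1,\qquad\dot X=\dot X^0+t^{\sigma-1}\eta_2.
\]
By Lemma~\ref{lem:exp}, for bounded $\eta$ the distances between the centers are at least $ct^{2/3}$. Expand $\Gamma(X_j-X_{j'}+q_i-q_{i'})$ to first order in $q$. The remainder is $O(t^{-8/3})$. Since $\sum_{i\in C_j}m_iq_i=0$, we obtain $\ddot X=\mathcal F(X)+O(t^{-8/3})$ and
\begin{equation}\label{inner}
\dot z_j=V_{H_j}(z_j)+t^{-2}V_{Q_{E_j(t)}}(z_j)+O(t^{-2-\alpha}),
\end{equation}
where $\alpha=\frac23-\max(\sigma,0)$ and
\[
E_j(t)=t^2\sum_{j'\ne j}M_{j'}D\Gamma(X^0_j-X^0_{j'}).
\]
Lemma~\ref{lem:exp} shows that $E_j$ and $t\dot E_j$ are bounded. Indeed, the terms of $t^3\frac{d}{dt}(t^{-2}E_j)$ are $O(t^{3-8/3-1/3})$ if $a_j=a_{j'}$, and $O(t^{3-4})$ otherwise.

Next, $\mathcal F(X)-\mathcal F(X^0)=t^{\sigma-2}(\mathcal H+o(1))\eta_1+O(t^{2\sigma-8/3})$. As $|\sigma|<\frac23$, this gives
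\begin{equation}\label{outer}
t\dot\eta=B\eta+o(1),\qquad B=\begin{pmatrix}0&\Id\\ \mathcal H&\Id\end{pmatrix}-\sigma\,\Id .
\end{equation}
The eigenvalues of $B$ are the numbers $\lambda-\sigma$, with $\lambda$ an exponent, so (iv) holds. The estimates of the remainders are valid for bounded complex $q$ and $\eta$, and hence for all derivatives.

We now remove the resonant part of the tidal force. Put
\[
\widehat E_j(t)=-\int_t^\infty s^{-2}E_j(s)\,ds=O(1/t),
\]
and let $\Psi_{j,t}$ be the time-one map of the Hamiltonian $F_{\widehat E_j(t)}$, with $t$ frozen. It is symplectic and preserves $V_{H_j}$. Moreover,
\[
\Psi_{j,t}=\mathrm{id}+O(1/t),\qquad \partial_t\Psi_{j,t}=t^{-2}V_{F_{E_j(t)}}+O(t^{-3}).
\]
Hence $\hat z_j=\Psi_{j,t}^{-1}(z_j)$ satisfies \eqref{inner} with $Q_{E_j(t)}-F_{E_j(t)}$ in place of $Q_{E_j(t)}$.

Write each $\hat z_j$ in the coordinates of (T1). Together with \eqref{outer}, we get a system of the form \eqref{sys}, with $\omega=(\omega_1,\dots,\omega_K)$ and $L=\operatorname{diag}(L_j)$. The $j$-th component of $p$ depends only on $\theta_j$ and $t$. So every divisor coming from $\mathcal S$ involves a single cluster. Thus (NR) follows from (T2), and (A) holds if every $\T_j$ is of type (A). Theorems~\ref{thm:smooth} and~\ref{thm:analytic} give all the assertions except (1).

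For (1), transport two tangent vectors to $W_T$ by the linearized flow. The value of $\varpi$ on them is constant, and it is the sum of the contributions of the centers and of the clusters. By Theorem~\ref{thm:smooth}(3), the first is $O(t^{2\kappa+2\sigma-1})$. The others are $O(t^{2\kappa-1})$, because $\Psi_{j,t}$ is symplectic, $\T_j$ is isotropic and $y=o(1/t)$. For small $\kappa$ all of them tend to $0$.
\end{proof}

Collinear central configurations exist for all masses~\cite{Mou10}. So Claim~\ref{claim} follows from Proposition~\ref{prop:adm}(3) and Theorem~\ref{thm:main} with $\sigma<0$. In fact, all the asymptotic data allowed by Lemma~\ref{lem:exp} occur.

\begin{corollary}
For any masses, any partition and any distinct pairs $(a_j,b_j)$ satisfying \eqref{cc}, there is a solution such that
\[
x_i(t)=a_jt+b_jt^{2/3}+o(t^{2/3}),\qquad i\in C_j,
\]
and the distances inside each cluster converge to positive limits.
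\end{corollary}

\begin{proof}
The curve $at+bt^{2/3}$ solves $\ddot X=\mathcal F(X)$ up to an error $O(t^{-2})$. Use it in place of $X^0$ in the derivation of \eqref{outer}, with $\sigma\in(0,\frac23)$ such that (iv) holds. The error contributes $O(t^{-\sigma})$. Theorem~\ref{thm:smooth}, without $\theta$ and $y$, then gives an expansive solution with data $(a,b)$. Apply Claim~\ref{claim} to it.
\end{proof}

\subsection{Resonant tori and one escaping body}

\begin{corollary}\label{cor:res}
Let $C_1$ consist of $n$ bodies and $C_2$ of one, and let $X^0$ be a parabolic Kepler motion. Let $\T$ be a $C^\infty$ Lagrangian invariant torus of $H_1$ with linear flow of any frequency $\omega$. There is a solution with $X-X^0\to0$ and $\dist(z_1,\T)=O(1/t)$ in each of the following cases:
\begin{enumerate}
\item $\omega$ is non-resonant;
\item $\T$ is analytic and $\omega$ satisfies \textup{(A)};
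\item $d=2$, the rotations act on $\T$ as translations along a vector $\omega'$, and no $k\in\Z^\ell\setminus\{0\}$ is orthogonal to both $\omega$ and $\omega'$;
\item the escaping mass is small enough, depending on $\T$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $e$ is the limit direction of $X^0_2-X^0_1$, then
\[
E_1(t)=E+O(t^{-1/3}),\qquad E=\frac{2M_2}{9(M_1+M_2)}(3ee^\top-\Id).
\]
Take Weinstein coordinates around $\T$, which are analytic if $\T$ is. With $\sigma=-\frac16$, equations \eqref{inner} and \eqref{outer} have the form required in Theorem~\ref{thm:res}, with $Q=Q_E|_\T$ and $\alpha=\frac13$. Case (2) is hypothesis (b). Hypothesis (a) holds in case (1) because $\overline Q$ is constant, and in case (4) because $E$ is small.

In case (3) the angular momentum is $G_0+\omega'\cdot y+\frac12\widetilde A(\theta)y\cdot y+O(|y|^3)$. Its bracket with $H_1$ vanishes, and the quadratic terms give $\omega'\cdot\partial_\theta A=\omega\cdot\partial_\theta\widetilde A$. Hence $\omega'\cdot\partial_\theta\overline A=0$. So $\overline A$ is constant and (a) holds.
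\end{proof}

\begin{remark}
Tori which are not Diophantine arise naturally. Take a planar analytic maximal torus with $\ell=2(n-1)$, whose frequency $\omega$ is Diophantine and which satisfies Kolmogorov's non-degeneracy condition. For small $\Omega$, Kolmogorov's theorem gives a Lagrangian torus of $H_1-\Omega G_{12}$ with frequency $\omega$. On it $G_{12}$ is constant, so $V_{G_{12}}$ is tangent to it. This field commutes with the flow and is $2\pi$-periodic, so it is a fixed nonzero integer vector $\omega'$. The torus is therefore invariant for $H_1$, with frequency $\omega+\Omega\omega'$. Case (3) covers this whole segment of frequencies.
\end{remark}

\subsection{A periodic orbit which cannot be prescribed}

Let $d=3$ and $m_1=m_2=m_3=1$. We use the figure eight orbit~\cite{CM00} as given by the computer-assisted proof of Marchal's conjecture by Calleja, Garc\'{\i}a-Azpeitia, H\'enot, Lessard and Mireles James~\cite{CGHLM}. They construct a family of solutions of the three body problem, smooth in $(t,\Omega)$ for $\Omega\in[0,1]$, which are $2\pi$-periodic in a frame rotating with frequency $\Omega$ about a fixed axis. The solution $\gamma$ for $\Omega=0$ is the figure eight. It has zero angular momentum and lies in a plane containing the axis.

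We take that axis as the first coordinate axis and the normal to the plane as the third. A time shift by $\pi$ changes the sign of the first coordinate of each body of $\gamma$ and preserves the second~\cite[Section~2.1]{CGHLM}.

\begin{theorem}\label{thm:eight}
Let $m_4>0$ and $C_1=\{1,2,3\}$. Suppose that a solution of the spatial four body problem satisfies $\dist(z_1(t),\gamma)\to0$ and $t^{-2/3}(x_4-X_1)\to b=(b^1,b^2,b^3)\neq0$. Then $b^2b^3=0$.
\end{theorem}

No rate of convergence is assumed. Thus the existence statement of Theorem~\ref{thm:main} fails for $\gamma$, for almost every direction of escape.

\begin{proof}
Let $u_a$, $a=1,2,3$, collect the $a$-th Cartesian components of $(q_i,\dot q_i)_{i\le3}$. It belongs to the four dimensional space of pairs $(\xi,\dot\xi)\in\R^3\times\R^3$ with $\sum\xi_i=\sum\dot\xi_i=0$. Denote the standard symplectic form of this space by $[\cdot,\cdot]$, so that $G_{ab}=[u_a,u_b]$. Newton's equations read
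\[
\dot u_a=\M u_a+O(t^{-2}),\qquad a=1,2,3,
\]
with one infinitesimally symplectic matrix $\M$, which depends on the mutual distances. Hence $\dot G_{ab}=O(t^{-2})$. Since $G_{ab}\to0$, we get $G_{ab}=O(1/t)$.

Let $u_a^0$ and $\M^0$ be the corresponding objects on $\gamma$. Then $u_3^0=0$. The vectors $u_1^0,u_2^0$ are independent, because $\gamma$ does not move on a fixed line, and they span a Lagrangian plane. Differentiating the third component of the family at $\Omega=0$, we get a solution of $\dot u=\M^0u$ which, up to sign, has the form $v(t)+tu_2^0(t)$ with $v$ periodic. Thus
\[
\dot v=\M^0v-u_2^0,
\]
and the numbers $c_a=[v,u_a^0]$, $a=1,2$, are constant.

Let $\gamma(\theta(t))$ be the point of $\gamma$ nearest to $z_1(t)$. Then $\dot\theta\to1$. Decompose
\[
u_3=\beta_1u_1+\beta_2u_2+u_\perp,\qquad u_\perp\cdot u_1=u_\perp\cdot u_2=0.
\]
Here $\beta_1,\beta_2\to0$, and $[u_a,u_\perp]=O(1/t)$ for $a=1,2$. The linear map $u\mapsto([u_a,u],u_a\cdot u)_{a=1,2}$ is invertible on $\gamma$, because the plane is Lagrangian. So it is uniformly invertible near $\gamma$, and $u_\perp=O(1/t)$. Moreover,
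\[
\dot u_\perp=\M u_\perp-\dot\beta_1u_1-\dot\beta_2u_2+O(t^{-2}).
\]
Taking scalar products with $u_1,u_2$ and using $\dot u_\perp\cdot u_a=-u_\perp\cdot\dot u_a$, we find $\dot\beta_a=O(1/t)$. Therefore the bounded function $\chi=[v(\theta),u_\perp]+c_1\beta_1+c_2\beta_2$ satisfies
\begin{equation}\label{chi}
\dot\chi=-[u_2,u_\perp]+o(1/t)=-G_{23}+o(1/t).
\end{equation}

The tidal acceleration of the $i$-th body is $t^{-2}(Eq_i+o(1))$, with $E=m_4D\Gamma(b)$. Hence $\dot G_{23}=t^{-2}(S(\theta)+o(1))$, where
\[
S=\sum_{i\le3}q_{i,2}\,(E_{31}q_{i,1}+E_{32}q_{i,2})\quad\text{evaluated on }\gamma .
\]
By the symmetry of $\gamma$, the mean $S_0$ of $S$ is a positive multiple of $E_{32}=3m_4|b|^{-5}b^2b^3$. Since $\dot\theta\to1$, an integration by parts gives $G_{23}=-(S_0+o(1))/t$. By \eqref{chi}, $\chi$ can be bounded only if $S_0=0$.
\end{proof}

\section{Proofs of the results. Non-resonant case}\label{sec:proofs}

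From now on $\tau=\log t$, and a prime denotes $d/d\tau$.

\subsection{The averaging equation}

\begin{lemma}\label{lem:w}
Assume \textup{(ii)}, \textup{(iii)} and \textup{(NR)}. The equation
\begin{equation}\label{eqw}
t(\partial_t+\omega\cdot\partial_\theta)w=(tL+\Id)w+p
\end{equation}
has a real solution $w(\theta,t)=o(1)$. In the analytic case, if $\mathcal S$ satisfies \textup{(A)}, then $w=O(\tau^{-M})$ for every $M$.
\end{lemma}

\begin{proof}
Let $\Pi^-$ be the stable spectral projection of $L$. Define $w$ by
\begin{align*}
t^{-1}w(\theta,t)={}&\int_{t_*}^te^{(t-s)L}\Pi^-p(\theta+(s-t)\omega,s)\,\frac{ds}{s^2}\\
&-\int_t^\infty e^{(t-s)L}(\Id-\Pi^-)p(\theta+(s-t)\omega,s)\,\frac{ds}{s^2}.
\end{align*}
The integrals converge by (iii), and $w$ solves \eqref{eqw}. Its components in the hyperbolic subspaces of $L$ are $O(1/t)$. Its central component is
\[
-\sum_{(k,\Omega)\in\mathcal S}e^{ik\cdot\theta}\;t\int_t^\infty e^{i\lambda(s-t)}\,\Pi_\Omega p_k(s)\,\frac{ds}{s^2},\qquad\lambda=k\cdot\omega-\Omega\neq0.
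\]
Put $\|p_k\|=\sup_t(|p_k|+t|\dot p_k|)$. Estimating directly, and also integrating by parts, we bound the coefficient of $e^{ik\cdot\theta}$ by
\[
C\|p_k\|\min\{1,(t|\lambda|)^{-1}\}.
\]
By (ii), $\|p_k\|$ decays faster than any power of $|k|$. Dominated convergence gives $w=o(1)$, with all its derivatives.

In the analytic case $\|p_k\|\le Ce^{-\rho|k|}$ for some $\rho>0$. Distinguishing whether or not $|\lambda|\le t^{-1/2}$, we have
\[
\min\{1,(t|\lambda|)^{-1}\}\le C_M\,\tau^{-M}\big(1+\log^+|\lambda|^{-1}\big)^M .
\]
By (A), the last factor is $O(e^{\rho|k|/4})$. So the series is $O(\tau^{-M})$ for $|\operatorname{Im}\theta|\le\rho/2$.
\end{proof}

\subsection{Preliminary reductions}

Let $0<\delta(\tau)\le1$, and introduce $v$ and $\zeta$ by
\[
ty=w(\theta,t)+\delta v,\qquad\zeta=(v,\eta).
\]
By \eqref{eqw}, system \eqref{sys} becomes
\begin{equation}\label{red}
\theta'=e^\tau\omega+F_\theta,\qquad\zeta'=\Lambda(\tau)\zeta+F_\zeta,\qquad\Lambda=\operatorname{diag}(e^\tau L+\Id,\,B),
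\end{equation}
where $F_\theta=tf+O(1/t)$, $F_\zeta=(F_v,F_\eta)$, $F_\eta=o(1)$ and
\[
F_v=\delta^{-1}\big[t^2g+(P-p)-\partial_\theta w\,F_\theta+O(t^{-\alpha})\big]-\delta^{-1}\delta'v .
\]
Put $\mu(\tau)=\|w(\cdot,t)\|_{C^2}+t^{-\alpha}$, which tends to $0$. By (i) and (ii), on $|\zeta|\le1$ and for large $\tau$,
\begin{equation}\label{est}
\begin{gathered}
\|F_\theta\|_{C^1}\le C(\delta+\mu),\qquad\|F_v\|_{C^1}\le C\Big(\delta+\frac{\mu+|\delta'|}{\delta}\Big),\\
|F_v|\le C\Big(\delta|v|+\frac{\mu+|\delta'|}{\delta}\Big),
\end{gathered}
\end{equation}
with $C$ independent of $\delta$.

The evolution operator of $v'=(e^\tau L+\Id)v$ from time $s$ to time $\tau$ is $e^{\tau-s}e^{(e^\tau-e^s)L}$. Hence the central directions of $L$ have become unstable, while its stable directions remain stable for large times. Let $\Pi$ be the sum of the stable projections of $L$ and $B$; it has rank $\nu$. The corresponding Green function of $\zeta'=\Lambda\zeta$ is block diagonal, and for large $\tau,s$ it satisfies
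\[
|\G(\tau,s)|\le C_0e^{-\beta|\tau-s|},\qquad C_0\ge1,\quad\beta>0 .
\]

\subsection{An invariant manifold lemma}

The next statement is of classical type. We include the proof because $\Lambda$ is unbounded.

\begin{lemma}\label{lem:LP}
Let $r\ge1$, $\kappa=\beta/(2r+2)$, $C_1=\max\{1/\kappa,4C_0/\beta\}$ and $\eps_r=1/(2C_1)$. Assume that, for $\tau\ge\tau_0$ and $|\zeta|\le1$, the function $F=(F_\theta,F_\zeta)$ has bounded derivatives of all orders and $\|F\|_{C^1}\le\eps_r$.

Then, for each $\theta_0$ and each $\zeta_0$ in the range of $\Pi$ with $|\zeta_0|<1/(2C_0)$, system \eqref{red} has exactly one solution with
\[
\theta(\tau_0)=\theta_0,\qquad\Pi\zeta(\tau_0)=\zeta_0,\qquad|\zeta(\tau)|\le1\quad\text{for }\tau\ge\tau_0 .
\]
It is $C^r$ in $(\theta_0,\zeta_0)$, and its first derivatives are $O(e^{\kappa\tau})$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_0+(e^\tau-e^{\tau_0})\omega+\psi$. The solutions in question are the fixed points $u=(\psi,\zeta)$ of
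\begin{equation}\label{fix}
\psi(\tau)=\int_{\tau_0}^\tau F_\theta\,ds,\qquad\zeta(\tau)=\G(\tau,\tau_0)\zeta_0+\int_{\tau_0}^\infty\G(\tau,s)F_\zeta\,ds .
\end{equation}
Let $\|u\|_\gamma=\sup e^{-\gamma(\tau-\tau_0)}|u(\tau)|$. For $\kappa\le\gamma\le\beta/2$, both integral operators have norm at most $C_1$ with respect to $\|\cdot\|_\gamma$. So \eqref{fix} defines a contraction of constant $\frac12$ on the complete space of continuous $u$ with $\|u\|_\kappa<\infty$ and $|\zeta|\le1$. Its image satisfies $|\zeta|\le\frac34$. This gives existence and uniqueness.

For the regularity, consider \eqref{fix} on $[\tau_0,\tau_1]$, with the last integral cut at $\tau_1$. The same argument gives a fixed point $u_{\tau_1}$, which is smooth in the data by the implicit function theorem in $C^0([\tau_0,\tau_1])$. Differentiate the equation $j\le r+1$ times. The derivative $D^ju_{\tau_1}$ appears on the right through a linear operator of norm at most $\frac12$ for $\|\cdot\|_{j\kappa}$. Apart from a bounded term, the rest are integrals of bounded multiples of products of lower derivatives, of total order at most $j$. By induction, $\|D^ju_{\tau_1}\|_{j\kappa}$ is bounded independently of $\tau_1$ and of the data.

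By the Arzel\`a--Ascoli theorem, a sequence $u_{\tau_1}$ with $\tau_1\to\infty$ converges locally uniformly, together with its first $r$ derivatives in the data. The limit solves \eqref{fix}, by dominated convergence.
\end{proof}

\subsection{Existence of the whisker. Proof of Theorem~\ref{thm:smooth}}

Given $r$, choose a constant $\delta=\delta_r$ with $C\delta_r\le\eps_r/2$. By \eqref{est}, Lemma~\ref{lem:LP} applies for all large $\tau_0=\log T$. The initial values of its solutions form a $C^r$ graph $W_T^r$ over the set of $(\theta_0,\zeta_0)$. We define $W_T=W_T^1$.

By \eqref{fix}, $\eta\to0$ uniformly on these solutions. Let $v^*(\tau)\le1$ be the supremum of $|v(\tau)|$ over them. By \eqref{est} and \eqref{fix},
\begin{equation}\label{vstar}
v^*(\tau)\le C_0e^{-\beta(\tau-\tau_0)}+C_0\int_{\tau_0}^\infty e^{-\beta|\tau-s|}\big(\eps_rv^*(s)+C\delta_r^{-1}\mu(s)\big)\,ds .
\end{equation}
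Hence $\limsup v^*\le\frac14\limsup v^*$, so $v^*\to0$. Since $w\to0$, this proves (1). Conversely, an asymptotic solution has $\zeta\to0$, and the uniqueness in Lemma~\ref{lem:LP} gives (2).

We have shown that $ty\to0$ and $\eta\to0$ uniformly on the solutions starting in $W_T$. So, for any $r$ and any large enough $T'$, the flow from time $T$ to time $T'$ maps $W_T$ into $W^r_{T'}$. Both manifolds have dimension $\ell+\nu$, so the image is open in $W^r_{T'}$. The flow is a $C^\infty$ local diffeomorphism. Therefore $W_T$ is $C^r$, and (3) holds with $\kappa=\beta/(2r+2)$. As $r$ is arbitrary, the theorem follows. \qed

\subsection{The asymptotic phase. Proof of Theorem~\ref{thm:analytic}}

Now $\mu=O(\tau^{-3})$, by Lemma~\ref{lem:w}. If $\tau_0\ge6/\beta$, then $(\tau/s)^3\le e^{\beta|\tau-s|/2}$ for $\tau,s\ge\tau_0$. So the positive operator acting on $v^*$ in \eqref{vstar} has norm at most $\frac12$, both for the supremum norm and for the norm $\sup\tau^3|\cdot|$. Iterating \eqref{vstar} gives $v^*=O(\tau^{-3})$. Thus
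\begin{equation}\label{rate}
ty=O(\tau^{-3})\quad\text{uniformly on the solutions starting in }W_T .
\end{equation}

We now take $\delta=\tau^{-2}$. The estimates \eqref{est} also hold on a complex domain $|\operatorname{Im}\theta|\le2\rho$, $|\zeta|\le\rho$, for some $0<\rho<1$. There $F_\theta=O(\tau^{-2})$ and $F_\zeta=o(1)$, together with their derivatives. Put $\theta=\varphi+e^\tau\omega+\psi$, and replace the first equation of \eqref{fix} by
\[
\psi(\tau)=-\int_\tau^\infty F_\theta\,ds .
\]
Let $|\operatorname{Im}\varphi|<\rho$ and $|\zeta_0|<\rho/(2C_0)$. For large $\tau_0$, the new equations define a uniform contraction of the ball of radius $\rho$ in the supremum norm. Its fixed point is holomorphic in $(\varphi,\zeta_0)$, it is real for real data, and $\psi=O(1/\tau)$.

By Cauchy's estimates, $\varphi\mapsto\theta(\tau_0)$ is a diffeomorphism of $\TT^\ell$ for each real $\zeta_0$. So the real initial values form an analytic manifold $\widetilde W_{\tau_0}$ with coordinates $(\varphi,\zeta_0)$, and $\varphi$ is the asymptotic phase. By uniqueness, these are exactly the solutions of Lemma~\ref{lem:LP}, for $\delta=\tau^{-2}$, with $|\zeta_0|<\rho/(2C_0)$.

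By \eqref{rate}, $\zeta\to0$ uniformly on $W_T$ in the new scaling too. Hence, for large $\tau_0$, the analytic flow maps $W_T$ onto an open subset of $\widetilde W_{\tau_0}$. So $W_T$ is analytic and $\varphi$ is an analytic submersion on it. Finally, if $\tau_0=\log T$ and $\tau_0^{-2}\le\delta_1$, then $\widetilde W_{\tau_0}\subset W_T$. This gives surjectivity. \qed

\subsection{Optimality. Proof of Proposition~\ref{prop:sharp}}

There are $\eps>0$ and distinct $k_j\in\Z^\ell$ with $0<\lambda_j:=|k_j\cdot\omega|<\exp(-e^{\eps|k_j|})$. Passing to a subsequence and permuting the coordinates, we may assume that the first components $k_{j,1}$ are nonzero. Define the analytic functions
\[
Q=\sum_j\frac{e^{-\eps|k_j|}}{k_{j,1}}\sin(k_j\cdot\theta),\qquad Q_1=\partial_{\theta_1}Q=\sum_je^{-\eps|k_j|}\cos(k_j\cdot\theta).
\]
The equations of motion are $\dot\theta=(1+y_1)\omega+(\omega\cdot y)e_1$ and $\dot y=-t^{-2}\nabla Q$.

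Suppose that $y\to0$ and $\theta-\omega t\to0$. Then $y=O(1/t)$. Along the solution $H\to0$ and $\dot H=O(t^{-3})$, so $\omega\cdot y=O(t^{-2})$. It follows that the improper integral of $y_1$ converges, and that
\[
\theta(t)=\omega s(t)+O(1/t),\qquad s(t)=t-\int_t^\infty y_1 .
\]
Integrate the equation for $y_1$, using $s$ as the variable. Since $\dot s=1+O(1/t)$ and $s-t\to0$, we get
\[
y_1(t)=\int_t^\infty Q_1(\omega s)\,\frac{ds}{s^2}+O(t^{-2}).
\]
Integrating this identity by parts, we conclude that
\[
\int_1^TQ_1(\omega s)\,\frac{ds}s=\sum_je^{-\eps|k_j|}\int_{\lambda_j}^{\lambda_jT}\frac{\cos x}x\,dx
\]
stays bounded as $T\to\infty$. But the integrals on the right are bounded below by an absolute constant, and their limits are $\log\lambda_j^{-1}+O(1)\ge e^{\eps|k_j|}-C$. By Fatou's lemma the sum tends to infinity, a contradiction. \qed

\section{Proofs of the results. Resonant case}\label{sec:proofsres}

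This section proves Theorem~\ref{thm:res}.

\subsection{The averaged system}

Put $J=ty$ and $u=(\theta,J)$. For bounded $J$,
\[
u'=(e^\tau\omega,0)+Z(u)+O(t^{-\alpha}),\qquad Z=\big(AJ,\ J-\tfrac12\nabla_\theta(AJ\cdot J)-\nabla Q\big).
\]
The field $Z-\overline Z$ is a polynomial in $J$ whose coefficients have no resonant modes. Applying Lemma~\ref{lem:w} to them, with $L=0$, we find $w(u,t)$ such that
\[
t(\partial_t+\omega\cdot\partial_\theta)w=w+Z-\overline Z.
\]
For large $t$, the change $\hat u=u-w(u,t)$ is close to the identity on bounded sets, and
\[
\hat u'=(e^\tau\omega,0)+\overline Z(\hat u)+O(\|w\|_{C^1}+t^{-\alpha}).
\]
Write $\hat u=(\phi+\omega t,I)$. Since $\overline Z$ is invariant under translations along $\omega$,
\begin{equation}\label{avg}
\begin{aligned}
\phi'&=\overline A(\phi)I+R_1,\\
I'&=I-\tfrac12\nabla_\phi(\overline A(\phi)I\cdot I)-\nabla\overline Q(\phi)+R_2,\\
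\eta'&=B\eta+R_3 .
\end{aligned}
\end{equation}
All the remainders are $o(1)$. Under (b), $R_1,R_2=O(\tau^{-M})$ for every $M$.

\subsection{Existence of a bounded solution}

We write \eqref{avg} as a system of integral equations on $[\tau_0,\infty)$ and apply the Schauder--Tychonoff theorem, in the topology of locally uniform convergence. The operators below are continuous by dominated convergence, and their images are locally equi-Lipschitz. So it suffices to exhibit an invariant, closed, convex, locally bounded set. The last equation is always solved with the Green function of $B$. For large $\tau_0$ this preserves $|\eta|\le1$, and it gives $\eta\to0$.

Assume (a). Then there is $\rho>0$ with $\frac12\|\nabla\overline A\|\rho^2+\sup|\nabla\overline Q|<\rho$. Consider
\begin{align*}
\phi(\tau)&=\int_{\tau_0}^\tau(\overline AI+R_1)\,ds,\\
I(\tau)&=\int_\tau^\infty e^{\tau-s}\big(\tfrac12\nabla_\phi(\overline AI\cdot I)+\nabla\overline Q-R_2\big)\,ds .
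\end{align*}
For large $C$ and $\tau_0$, the set defined by $|\phi|\le C(\tau-\tau_0)$, $|I|\le\rho$ and $|\eta|\le1$ is invariant.

Assume (b). Let $\phi_*$ be a critical point of $\overline Q$, and put $x=(\phi-\phi_*,I)$ and $M=2\ell+1$. Since $x=0$ is an equilibrium of $\overline Z$,
\[
x'=\M x+R,\qquad |R|\le C(|x|^2+\tau^{-2M}),
\]
for a constant matrix $\M$ of size $2\ell$. Integrate the stable part of $\M$ from $\tau_0$ and the rest from $\infty$. The kernel is bounded by $Ce^{-c(\tau-s)}$ for $s\le\tau$, and by $Cs^{2\ell-1}$ for $s\ge\tau$. If $|x|\le\tau^{-M}$, the image is therefore bounded by $C\tau^{2\ell-2M}=C\tau^{-M-1}$, with $C$ independent of $\tau_0$. So the set defined by $|x|\le\tau^{-M}$ and $|\eta|\le1$ is invariant for large $\tau_0$.

In both cases we obtain a solution of \eqref{avg} with $I$ bounded and $\eta\to0$. It gives a solution of \eqref{sys} with $y=O(1/t)$. \qed

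\end{document}
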